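\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\e{\varepsilon}
\def\D{\Delta}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}

\begin{document}

\title{On the Rochberg--Semmes interpolation of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the $p$-interpolation equation of Rochberg and Semmes, a real analogue of complex interpolation. We prove that two convex functions of quadratic growth are joined by a unique generalized solution, and that this solution is classical when the end points are $C^2$ with Hessians pinched between positive constants. Smooth end points give a finite amount of further regularity, but in general not smoothness. This answers the questions of existence, uniqueness and regularity left open by Cordero-Erausquin and Klartag. We also disprove their conjecture that volume is log-concave along the $2$-interpolation of norms, even between a norm and its dual.
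\end{abstract}

\maketitle

\section{Introduction}

Let $f_0, f_1$ be convex functions on $\R^n$ and let $1\leq p\leq\infty$. Building on Rochberg's description of complex interpolation by a differential equation \cite{Rochberg}, Semmes \cite{Semmes} proposed to join $f_0$ to $f_1$ by a function $F(t,x)$, convex in $x$, which solves
\begin{equation}\label{E-main}
F_{tt}=\frac1p\,|\nabla F_t|_F^2,\qquad F(0)=f_0,\quad F(1)=f_1.
\end{equation}
Here $F(t)=F(t,\cdot)$, a subscript $t$ is a derivative, $\nabla$ and $D^2$ act on $x$, and $|w|^2_F=(D^2F)^{-1}w\cdot w$. We follow the account of Cordero-Erausquin and Klartag \cite[Section 3]{CK}, where $F$ is called the $p$-interpolation of $f_0$ and $f_1$. If $F$ is $C^2$ with $D^2F>0$ and $G=F^*$ is its Legendre transform in $x$, then at corresponding points
\begin{equation}\label{E-legendre}
F_{tt}+G_{tt}=|\nabla F_t|^2_F=|\nabla G_t|_G^2 .
\end{equation}
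So the Legendre transform exchanges $p$ with the conjugate exponent $p'$. The case $p=\infty$ is linear interpolation. The case $p=1$ is the homogeneous real Monge--Amp\`ere equation, which is solved by infimal convolution. The case $p=2$ is self-dual, as complex interpolation is.

From now on $1<p<\infty$. The equation is then degenerate elliptic, and its linearization has rank at most two. In \cite{CK} the existence, uniqueness and regularity of solutions are left open, with the expectation, which goes back to Semmes, that a Perron process should give generalized solutions. To our knowledge these questions have not been answered since. It is also conjectured in \cite{CK} that, when $p=2$ and $f_0,f_1$ are squares of norms, the function
\begin{equation}\label{E-alpha}
\alpha(t)=-\log\int_{\R^n}e^{-F(t,x)}dx
\end{equation}
is convex. Equivalently, the volume of the unit ball is log-concave in $t$. The corresponding statement for complex interpolation is true \cite{CE}, and the case $f_1=f_0^*$ would give a proof of the Blaschke--Santal\'o inequality.

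We work with the space of convex functions of quadratic growth,
\[
\cC=\{f \text{ convex}: c|x|^2-C\leq f\leq C(1+|x|^2)\text{ for some } c,C>0\},
\]
and, for $K>1$, with its subsets
\[
\begin{split}
\cH_K&=\{f\in C^2(\R^n): K^{-1}I\leq D^2f\leq KI\},\\
\cN_K&=\{f=\tfrac12\|\cdot\|^2\in C^2(\R^n\setminus 0): \|\cdot\| \text{ a norm},\ K^{-1}I\leq D^2f\leq KI\}.
\end{split}
\]
All three are invariant under the Legendre transform. Multiplying $F$ by a constant preserves the equation, so bounds $\lambda I\leq D^2f_i\leq\Lambda I$ correspond to $K=\sqrt{\Lambda/\lambda}$. Put
\[
a=1/\sqrt p,\qquad b=1/\sqrt{p'},\qquad\text{so that } a^2+b^2=1.
\]
A \emph{$p$-subfamily} is a continuous function $\Phi$ on $[0,1]\times\R^n$, with $|\Phi|\leq C(1+|x|^2)$, such that
\begin{equation}\label{E-sub}
\Phi_{tt}+2a\,v\cdot\nabla\Phi_t+D^2\Phi\, v\cdot v\geq0\qquad\text{for every } v\in\R^n
\end{equation}
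in the sense of distributions on $(0,1)\times\R^n$. By mollification, \eqref{E-sub} is equivalent to the subharmonicity of all the functions $(z,z')\mapsto\Phi(t+az+bz',x+zv)$, which is Semmes' condition. If $\Phi$ is $C^2$ with $D^2\Phi>0$, it says that $\Phi_{tt}\geq|\nabla\Phi_t|_\Phi^2/p$.

We call $F$ a \emph{generalized solution} of \eqref{E-main} if it has the given boundary values, $F(t)\in\cC$ with constants independent of $t$, $F$ is a $p$-subfamily and $F^*$ is a $p'$-subfamily. By \eqref{E-legendre}, a classical solution with this growth which is continuous up to the boundary is a generalized solution. This includes $2$-homogeneous solutions which are $C^2$ only for $x\neq0$, since they are locally $C^{1,1}$. Our main result is the following.

\begin{thm}\label{T-main}
For all $f_0,f_1\in\cC$, the problem \eqref{E-main} has exactly one generalized solution $F$.
\begin{enumerate}
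\item If $f_0,f_1\in\cH_K$, then $F(t)\in\cH_K$ for all $t$, and $F$ is a $C^2$ solution of \eqref{E-main} on $(0,1)\times\R^n$. If moreover $f_0,f_1$ are $C^4$ with bounded third and fourth derivatives, then $F\in C^2([0,1]\times\R^n)$.
\item If $f_0,f_1\in\cN_K$, then $F(t)\in\cN_K$ for all $t$, and $F$ is a $C^2$ solution of \eqref{E-main} on $(0,1)\times(\R^n\setminus0)$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{R-dual}
Uniqueness has the following consequences. The function $F^*$ is the $p'$-interpolation of $f_0^*$ and $f_1^*$. The restriction of $F$ to a subinterval is, after an affine change of $t$, the $p$-interpolation of its end points. If $p=2$ and $f_1=f_0^*$, then $F(t)=F(1-t)^*$ and so $F(1/2)=|x|^2/2$. The last identity is derived in \cite{CK} assuming existence and uniqueness.
\end{rmk}

For a degenerate equation one would normally expect no more than bounded second derivatives. Their continuity comes from an estimate in the $x$ directions alone, which needs no information on the derivatives in $t$. Its quantitative form is the following.

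\begin{thm}\label{T-estimate}
Let $s$ be a non-integer with $2<s<2K/(K-1)$. If $f_0,f_1\in\cH_K$ and $\|D^2f_i\|_{C^{s-2}(\R^n)}\leq B$ for $i=0,1$, then
\[
\|D^2F(t)\|_{C^{s-2}(\R^n)}\leq C(n,K,s,B)\qquad\text{for all } t\in[0,1].
\]
\end{thm}

Some restriction on $s$ is necessary. Set
\[
s_p(K)=1+\frac{\sqrt{pp'}}{2}\sqrt{1+\frac{\pi^2}{(\log K)^2}}.
\]

\begin{thm}\label{T-nonsmooth}
Let $n\geq1$, $K>1$ and $s>s_p(K)$. There are smooth $f_0,f_1\in\cH_K$, with bounded derivatives of each order $\geq2$, such that $F(t)\notin C^s_{loc}(\R^n)$ for every $t\in(0,1)$. If $n\geq2$, there are also $f_0,f_1\in\cN_K$, smooth away from $0$, such that $F(t)\notin C^s_{loc}(\R^n\setminus0)$ for every $t\in(0,1)$.
\end{thm}

Thus, unlike for $p=1$ and $p=\infty$, a $C^\infty$ interpolation need not exist. For fixed $p$, the thresholds in Theorems \ref{T-estimate} and \ref{T-nonsmooth} both have order $1/(K-1)$ as $K\to1$. For $p=2$ both tend to $2$ as $K\to\infty$, so no H\"older exponent for $D^2F$ is valid for all $K$. Finally, the conjecture of \cite{CK} fails even in the case relevant to Santal\'o's inequality.

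\begin{thm}\label{T-volume}
For every $n\geq2$ there are $K>1$ and $f\in\cN_K$, smooth away from $0$, such that $\alpha$ is not convex along the $2$-interpolation of $f$ and $f^*$.
\end{thm}

The closest earlier result on this conjecture is E. Milman's isospectral inequality \cite{Milman}. It implies that the underlying spectral inequality fails at every smooth strongly convex norm which is not Euclidean, and it can be used to produce counterexamples on short time intervals. It gives no control of the end points; see Remark \ref{R-milman}.

To prove these results we write $F$ as the minimum of a convex functional over a linear space of martingales. The formula is a real counterpart of the one with holomorphic discs used by Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR}, and its duality is of the kind studied by Bismut \cite{Bismut73}. Stochastic control was applied to degenerate Monge--Amp\`ere equations by Gaveau \cite{Gaveau} and Krylov \cite{Krylov}. In Minty's coordinates \cite{Minty}, the equation for the minimizer takes the form of a nonlinear Beltrami equation, with a martingale transform in place of the Beurling transform. The argument of Bojarski \cite{Bojarski} and Meyers \cite{Meyers} then gives integrability above the exponent $2$, and we convert this gain into regularity in $x$. Derivatives in $t$ are recovered afterwards by a change of measure, in the manner of \cite{Bismut84, Krylov}.

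There is a large literature on related interpolation methods. For complex norms, Perron processes and duality were developed by Coifman and Semmes \cite{CS} and by S\l odkowski \cite{Slod}, who also used duality to obtain Sobolev regularity. The paper \cite{BCKR} treats convex functions on $\mathbb C^n$ and the complex Monge--Amp\`ere equation. Geometric means of real convex bodies were constructed by V. Milman and Rotem \cite{MR} without a differential equation.

\section{The a priori estimate}

In this section we define a function $F$ by an explicit formula and prove Theorem \ref{T-estimate} for it. Section 3 identifies it with the generalized solution.

Let $(Z,Z')$ be a standard planar Brownian motion started at $0$, on Wiener space with its completed filtration $(\cF_r)_{r\geq0}$. We write $L^\nu$ for the Lebesgue spaces of $\R^n$-valued random variables. Let $\cM$ and $\cM'$ be the spaces of integrals $\int_0^\infty v\,dZ$ and $\int_0^\infty v\,dZ'$, where $v$ is predictable, $\R^n$-valued and $\E\int_0^\infty|v|^2dr<\infty$. It\^o's representation theorem gives the orthogonal decomposition
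\[
L^2=\R^n\oplus\cM\oplus\cM'.
\]
Let $P$ be the projection onto $\cM$ and let $J=2P-I$. The martingales $\E[u|\cF_r]$ and $\E[Ju|\cF_r]$ have initial values of the same length and the same quadratic variation. For Hilbert space valued martingales related in this way, Burkholder's inequality for differential subordination \cite{Burkholder, Wang} states that
\begin{equation}\label{E-burk}
\|Ju\|_\nu\leq(\max(\nu,\nu')-1)\|u\|_\nu,\qquad1<\nu<\infty.
\end{equation}

For $t\in[0,1]$ put
\[
T_r=t+aZ_r+bZ'_r,\qquad\tau=\inf\{r\geq0:T_r\in\{0,1\}\},\qquad\e=T_\tau\in\{0,1\}.
\]
The process $T$ is a standard Brownian motion. So $\E\e=t$ and $\E\tau=t(1-t)$, and $\tau$ has an exponential moment bounded independently of $t$. Both $\e$ and $\tau$ are continuous in probability as functions of $t$. For $f_0,f_1\in\cC$ define
\begin{equation}\label{E-def}
F(t,x)=\inf_{\xi\in\cM}\E f_\e(x+\xi),\qquad G(t,y)=\inf_{\eta\in\cM'}\E f^*_\e(y+\eta).
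\end{equation}
Since $\E|x+\xi|^2\geq|x|^2$ and $\xi=0$ is allowed, $F(t)$ satisfies any growth bounds $c|x|^2-C\leq f\leq C(1+|x|^2)$ common to $f_0$ and $f_1$. Jensen's inequality gives $F(0)=f_0$ and $F(1)=f_1$. Exchanging $(Z,a,f_i)$ with $(Z',b,f_i^*)$ exchanges $F$ with $G$. Hence every statement about $F$ also holds for $G$, with $p'$ in place of $p$.

For the rest of this section, either $f_0,f_1\in\cH_K$ and $\Omega=\R^n$, or $f_0,f_1\in\cN_K$ and $\Omega=\R^n\setminus0$. The map $I+\nabla f_i$ is a bi-Lipschitz homeomorphism of $\R^n$, so we may define $\varphi_i:\R^n\to\R^n$ by
\[
\varphi_i(x+\nabla f_i(x))=x-\nabla f_i(x).
\]
On $\Omega$ this map is $C^1$, with derivative $(I-D^2f_i)(I+D^2f_i)^{-1}$. Therefore it is $k$-Lipschitz on $\R^n$, where $k=(K-1)/(K+1)$. Fix $q$ with
\[
2<q<\frac{2K}{K-1},\qquad\text{so that}\qquad\kappa:=k(q-1)<1 .
\]

\begin{lem}\label{L-fixed}
For $(t,x)\in[0,1]\times\R^n$ the equation
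\begin{equation}\label{E-beltrami}
U=2x+J\varphi_\e(U)
\end{equation}
has a unique solution $U=U(t,x)\in L^q$. It is continuous in $(t,x)$, and
\begin{equation}\label{E-lip}
\|U(t,x+h)-U(t,x)\|_q\leq2(1-\kappa)^{-1}|h|.
\end{equation}
Put $X=x+PU$ and $Y=U-X$. Then $Y=\nabla f_\e(X)$ and
\[
F(t,x)=\E f_\e(X),\qquad\nabla F(t,x)=\E Y=\E U-x.
\]
The function $F$ is continuous, $G=F^*$, $F=G^*$, and
\begin{equation}\label{E-pinch}
\frac{|h|^2}{2K}\leq F(t,x+h)-F(t,x)-\nabla F(t,x)\cdot h\leq\frac{K|h|^2}2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{E-burk}, the right side of \eqref{E-beltrami} is a $\kappa$-contraction of $L^q$. This gives existence, uniqueness and \eqref{E-lip}. If $\tilde\e$ corresponds to $\tilde t$, it also gives
\[
\|U(\tilde t,x)-U(t,x)\|_q\leq C\big\|(1+|U(t,x)|)1_{\{\tilde\e\neq\e\}}\big\|_q,
\]
which tends to $0$ as $\tilde t\to t$.

Let $V=\varphi_\e(U)$. Then $U=2x+2PV-V$, so $PU=PV$. Hence $X=(U+V)/2$, $Y=(U-V)/2$ and $PY=0$. The definition of $\varphi_i$ now says that $Y=\nabla f_\e(X)$. With $y=\E Y$ we have $X\in x+\cM$ and $Y\in y+\cM'$. For every $\tilde X\in x+h+\cM$, strong convexity and $Y\perp\cM$ give
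\begin{equation}\label{E-strong}
\E f_\e(\tilde X)\geq\E f_\e(X)+y\cdot h+\frac1{2K}\E|\tilde X-X|^2 .
\end{equation}
Taking $h=0$ shows that $X-x$ is the unique minimizer in \eqref{E-def}. In particular $F$ is continuous. Since $\E|\tilde X-X|^2\geq|h|^2$, we also get the lower bound in \eqref{E-pinch}, with $y$ in place of $\nabla F$. The competitor $X+h$ gives the upper bound. Thus $\nabla F=y$.

Finally $\E[(x+\xi)\cdot(\tilde y+\eta)]=x\cdot\tilde y$ for all $\xi\in\cM$, $\eta\in\cM'$ and $\tilde y\in\R^n$. By Young's inequality, $F(t,x)+G(t,\tilde y)\geq x\cdot\tilde y$. Equality holds for $\tilde y=y$, because $f_\e(X)+f_\e^*(Y)=X\cdot Y$. So $F=G^*$, and by symmetry $G=F^*$.
\end{proof}

The next lemma uses $q>2$ in an essential way.

\begin{lem}\label{L-C2}
On $[0,1]\times\Omega$, the map $U$ is differentiable in $x$ as a map into $L^2$, and its derivative is continuous in $(t,x)$. Consequently $D^2F$ exists and is continuous on $[0,1]\times\Omega$, and $K^{-1}I\leq D^2F\leq KI$.
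\end{lem}

\begin{proof}
We first check that $U\in\Omega$ almost surely when $x\in\Omega$. Only $\cN_K$ needs an argument, and we use one similar to that of Delbaen and Schachermayer \cite{DS}. Since $U=0$ exactly when $X=0$, we must show that $\PP(X=0)=0$. Let $X_r,Y_r,Q_r,N_r$ be the continuous martingales with terminal values $X,Y,|X|^2,1_{\{X\neq0\}}$. As $Z$ and $Z'$ are independent, $\E[X\cdot Y|\cF_r]=X_r\cdot Y_r$. Also $X\cdot Y\geq|X|^2/K$ and $|Y|\leq K|X|$. The conditional Cauchy--Schwarz inequality gives
\[
K^{-1}Q_r\leq|X_r||Y_r|\leq(N_rQ_r)^{1/2}\,KQ_r^{1/2}.
\]
On $\{Q_r=0\}$ we have $N_r=0$. So almost surely $N_r\in\{0\}\cup[K^{-4},1]$ for all rational $r$, and hence for all $r$. Since $Q_0\geq|x|^2>0$, continuity forces $N_r\geq K^{-4}$ for all $r$. Letting $r\to\infty$ gives $X\neq0$ almost surely.

It follows that the random matrix $A=D\varphi_\e(U)$ is defined almost surely, has norm at most $k$, and is continuous in probability in $(t,x)\in[0,1]\times\Omega$. By \eqref{E-burk} and a Neumann series,
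\begin{equation}\label{E-inverse}
\|(I-JA)^{-1}\|_{L^\nu\to L^\nu}\leq(1-\kappa)^{-1},\qquad q'\leq\nu\leq q.
\end{equation}
Write $\D=\D(h)=U(t,x+h)-U(t,x)$. Subtracting two copies of \eqref{E-beltrami} gives
\begin{equation}\label{E-diff}
(I-JA)\D=2h+Je,\qquad e=\varphi_\e(U+\D)-\varphi_\e(U)-A\D .
\end{equation}
We have $|e|=m|\D|$, where $0\leq m\leq2k$ and $m\to0$ in probability as $h\to0$. By \eqref{E-lip},
\[
\|e\|_2\leq\|m\|_{2q/(q-2)}\|\D\|_q=o(|h|).
\]
So $U$ is differentiable in $L^2$, with $DU\,h=2(I-JA)^{-1}h$. If a tilde denotes the value at another point $(\tilde t,\tilde x)$, then
\[
D\tilde U-DU=(I-J\tilde A)^{-1}J(\tilde A-A)DU.
\]
This tends to $0$ in $L^2$ as $(\tilde t,\tilde x)\to(t,x)$, by dominated convergence. The statements on $D^2F$ follow from $\nabla F=\E U-x$ and \eqref{E-pinch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-estimate}]
Take $q=s$ and fix $(t,x)$. All constants below are independent of $t$, $x$ and $p$. By the inverse function theorem, $\|D\varphi_i\|_{C^{s-2}}\leq C$. So for $1<\sigma\leq s-1$, Taylor's formula gives
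\begin{equation}\label{E-taylor}
\Big|e-\sum_{2\leq j<\sigma}\frac1{j!}D^j\varphi_\e(U)\,\D^{\otimes j}\Big|\leq C|\D|^\sigma,
\end{equation}
and the coefficients $D^j\varphi_\e(U)$ are bounded.

We expand $\D$ in powers of $h$, measuring terms of order $\rho$ in $L^{s/\rho}$. Let $1\leq\rho\leq s-1$, so that $s/\rho\in[s',s]$. For a family $W(h)$ of random tensors, write $W\in\cO_\rho$ if
\[
\|W(h)\|_{s/\rho}\leq C|h|^\rho\qquad\text{for all }h\in\R^n.
\]
Write $W\in\cT_\rho$ if $W-\sum_{1\leq j<\rho}W_j\in\cO_\rho$, where each $W_j\in\cO_j$ is a homogeneous polynomial of degree $j$ in $h$ with random coefficients. H\"older's inequality gives $\cO_\rho\otimes\cO_{\tilde\rho}\subset\cO_{\rho+\tilde\rho}$ when $\rho+\tilde\rho\leq s-1$. The class $\cT_\rho$ is preserved by bounded random coefficients that do not depend on $h$. By \eqref{E-burk} and \eqref{E-inverse}, it is also preserved by $J$ and $(I-JA)^{-1}$. By \eqref{E-lip}, $\D\in\cO_1$.

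We prove that $\D\in\cT_\sigma$ for $1<\sigma\leq s-1$, by induction on $\lceil\sigma\rceil$. Assume that $\D\in\cT_\rho$ for $1<\rho\leq\sigma-1$, which is vacuous if $\sigma\leq2$. We claim that
\begin{equation}\label{E-power}
\D^{\otimes j}\in\cT_\rho\qquad\text{for }2\leq j<\rho\leq\sigma .
\end{equation}
Use a second induction, on $j$. In $\D\otimes\D^{\otimes(j-1)}$, expand the first factor as an element of $\cT_{\rho-j+1}$. Its remainder contributes an element of $\cO_{\rho-j+1}\otimes\cO_{j-1}\subset\cO_\rho$. Each of its polynomial terms $\D_i$ has $j-1<\rho-i\leq\sigma-1$. Hence $\D^{\otimes(j-1)}\in\cT_{\rho-i}$, by the first induction hypothesis if $j=2$ and by the second if $j>2$. So $\D_i\otimes\D^{\otimes(j-1)}\in\cT_\rho$, which proves \eqref{E-power}.

Since $|\D|^\sigma\in\cO_\sigma$, \eqref{E-taylor} and \eqref{E-power} give $e\in\cT_\sigma$. Then \eqref{E-diff} gives $\D\in\cT_\sigma$, and the induction is complete.

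Now take $\sigma=s-1$ and take expectations. At each $x$ we obtain a polynomial $\Pi_x$ of degree less than $s-1$, with coefficients bounded by $C$, such that
\[
|\nabla F(t,x+h)-\nabla F(t,x)-\Pi_x(h)|\leq C|h|^{s-1}\qquad\text{for all }h.
\]
The estimate follows from the characterization of H\"older spaces by polynomial approximation \cite{Campanato}.
\end{proof}

\section{The Dirichlet problem}

In this section we prove Theorem \ref{T-main}. We begin with a comparison principle.

\begin{lem}\label{L-comparison}
Let $\Phi$ be a $p$-subfamily and let $0<t<1$. On any filtered probability space with a planar Brownian motion $(Z,Z')$, let
\[
S_r=t+\int_0^r\theta\,(a\,dZ+b\,dZ'),\qquad X_r=x+\int_0^rv\,dZ .
\]
Suppose that $\theta$ is bounded, that $\E\sup_r|X_r|^2<\infty$, and that the first time $\tau$ at which $S$ hits $\{0,1\}$ is almost surely finite. Then $\Phi(t,x)\leq\E\,\Phi(S_\tau,X_\tau)$.
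\end{lem}

\begin{proof}
Let $\tau_\delta$ be the exit time of $S$ from $(\delta,1-\delta)$. A mollification $\tilde\Phi$ of $\Phi$ at a scale less than $\delta$ satisfies \eqref{E-sub} pointwise on $[\delta,1-\delta]\times\R^n$. By It\^o's formula, the drift of $\tilde\Phi(S,X)$ before $\tau_\delta$ is
\[
\tfrac12\big(\theta^2\tilde\Phi_{tt}+2a\theta\,v\cdot\nabla\tilde\Phi_t+D^2\tilde\Phi\,v\cdot v\big).
\]
This is nonnegative, by \eqref{E-sub} for the vector $v/\theta$ if $\theta\neq0$ and by continuity if $\theta=0$. The process is dominated by $C(1+\sup_r|X_r|^2)$, so $\tilde\Phi(t,x)\leq\E\,\tilde\Phi(S_{\tau_\delta},X_{\tau_\delta})$. Let the scale of mollification, and then $\delta$, tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}: existence and uniqueness]
Let $F,G$ be given by \eqref{E-def}, and suppose first that $f_0,f_1\in\cH_K$. Fix $0<t<1$, $x,v\in\R^n$ and $\delta>0$. Let $\zeta$ be the exit time of $(Z,Z')$ from a disc about $0$ of radius less than $\min(t,1-t)$, so that $\zeta<\tau$. The point $(T_\zeta,x+Z_\zeta v)$ ranges over a compact set. Both $F$ and, for each fixed $\xi$, the expectation in \eqref{E-def} are continuous in $(t,x)$. So this compact set splits into finitely many Borel pieces, on each of which a single $\xi_j\in\cM$ attains the infimum up to $\delta$.

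Use the integrand $v$ until time $\zeta$. After $\zeta$, use the integrand of the appropriate $\xi_j$, evaluated on the Brownian motion restarted at $\zeta$. This defines an element of $\cM$, and the strong Markov property gives
\[
F(t,x)\leq\E F(t+aZ_\zeta+bZ'_\zeta,\,x+Z_\zeta v)+\delta .
\]
As $\delta\to0$ this becomes the sub-mean value inequality on circles. Thus $F$ is a $p$-subfamily, and by symmetry $G$ is a $p'$-subfamily. Since $G=F^*$, the function $F$ is a generalized solution.

Now let $f_0,f_1\in\cC$. Their subgradients are $O(1+|x|)$. Take the infimal convolution of $f_i$ with $|x|^2/(2\delta)$, mollify at scale $\delta$, and add $\delta|x|^2$. The results $f_i^\delta$ lie in some $\cH_K$ and satisfy $|f_i^\delta-f_i|\leq C\delta(1+|x|^2)$. Their growth constants are uniform for small $\delta$. Hence only competitors with $\E|x+\xi|^2\leq C(1+|x|^2)$ matter in \eqref{E-def}, and only points with $|x|\leq C(1+|y|)$ matter in a Legendre transform at $y$. It follows that the corresponding functions satisfy $F^\delta\to F$, $G^\delta\to G$ and $(F^\delta)^*\to F^*$, locally uniformly on $[0,1]\times\R^n$. So again $G=F^*$ and $F$ is a generalized solution.

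Let $\tilde F$ be any generalized solution. Lemma \ref{L-comparison} with $\theta=1$, followed by Jensen's inequality conditional on $\cF_\tau$, gives $\tilde F(t,x)\leq\E f_\e(x+\xi)$ for every $\xi\in\cM$. So $\tilde F\leq F$. In the same way $\tilde F^*\leq G=F^*$, which means $\tilde F\geq F$.
\end{proof}

We return to the assumptions and notation of Lemma \ref{L-fixed}. In the case of $\cN_K$, \eqref{E-def} shows that $F(t)$ is even and $2$-homogeneous. So Lemma \ref{L-C2} already gives $F(t)\in\cH_K$, respectively $F(t)\in\cN_K$. It remains to treat the derivatives in $t$.

\begin{lem}\label{L-time}
On $(0,1)\times\R^n$ the derivative $F_t$ exists, is continuous, and is given by
\begin{equation}\label{E-time}
F_t(t,x)=\frac{\E[Z'_\tau f_\e(X)]}{b\,t(1-t)} .
\end{equation}
On $(0,1)\times\Omega$ the gradient $\nabla F_t$ exists, is continuous, and equals $\partial_t\nabla F$.
\end{lem}

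\begin{proof}
Let $g(t,x)$ be the right side of \eqref{E-time}. It is continuous, because $f_\e(X)$ is continuous in $L^{q/2}$ and $Z'_\tau$ is continuous in $L^\nu$ for every finite $\nu$.

Fix $(t,x)$, and for small $\mu\neq0$ put
\[
L=\exp(\mu Z'_\tau-\mu^2\tau/2),\qquad\psi(u)=\frac{1-e^{-2b\mu u}}{1-e^{-2b\mu}}.
\]
Both $\tau$ and $|Z'_\tau|$ have exponential moments. So $\E L=1$, and $(L-1)/\mu\to Z'_\tau$ in $L^\nu$ as $\mu\to0$, for every finite $\nu$. By Girsanov's theorem, $Z_r$ and $\tilde Z'_r=Z'_r-\mu\min(r,\tau)$ form a planar Brownian motion under the measure $L\,d\PP$. Since $\psi''+2b\mu\psi'=0$, up to time $\tau$ we have
\[
d\psi(T)=\psi'(T)\,(a\,dZ+b\,d\tilde Z').
\]
Also $\psi$ is increasing, with $\psi(0)=0$ and $\psi(1)=1$. The process $X_r=\E[X|\cF_r]$ is $x$ plus an integral against $Z$. As $X\in L^q$, the inequalities of Doob and H\"older give $\E[L\sup_r|X_r|^2]<\infty$ for small $\mu$. Apply Lemma \ref{L-comparison} to $F$ and $S=\psi(T)$ under the new measure, and then use Jensen's inequality conditional on $\cF_\tau$. We get
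\[
F(\psi(t),x)\leq\E[Lf_\e(X_\tau)]\leq\E[Lf_\e(X)]=F(t,x)+\mu\,\E[Z'_\tau f_\e(X)]+o(\mu).
\]
Since $\psi(t)=t+b\mu t(1-t)+O(\mu^2)$, this says that
\[
F(t+h,x)\leq F(t,x)+h\,g(t,x)+o(h)
\]
for $h$ of either sign. The continuous function $F(t,x)-\int_{1/2}^tg(u,x)\,du$ therefore has nonpositive right Dini derivatives and nonnegative left Dini derivatives at every $t$. So it is constant, which proves \eqref{E-time}.

For the gradient, let $\tilde X=X(t,x+h)$. Then
\[
|f_\e(\tilde X)-f_\e(X)-Y\cdot(\tilde X-X)|\leq K|\tilde X-X|^2/2,
\]
and the right side is $O(|h|^2)$ in $L^{q/2}$. Moreover $Z'_\tau Y$ lies in $L^2$ and is continuous there as a function of $(t,x)$. By Lemma \ref{L-C2}, $g$ is differentiable in $x\in\Omega$, and
\[
\nabla g\cdot h=\frac{\E[Z'_\tau\,Y\cdot DX\,h]}{b\,t(1-t)}
\]
is continuous in $(t,x)$. Differentiating $F(t,x)=F(1/2,x)+\int_{1/2}^tg(u,x)\,du$ in $x$ gives the last assertion.
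\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}: interior regularity]
Lemmas \ref{L-C2} and \ref{L-time} apply to both $F$ and $G$. The function $F(t,x)+G(t,y)-x\cdot y$ is nonnegative and vanishes when $y=\nabla F(t,x)$. Therefore
\begin{equation}\label{E-dualtime}
F_t(t,x)=-G_t(t,\nabla F(t,x)).
\end{equation}
Fix $(t,x)\in(0,1)\times\Omega$ and $y=\nabla F(t,x)\in\Omega$. Differentiating \eqref{E-dualtime} in $x$ gives $\nabla F_t=-D^2F\,\nabla G_t$. Since $D^2G=(D^2F)^{-1}$, at these points
\[
\Theta:=|\nabla F_t|^2_F=|\nabla G_t|^2_G=-\nabla F_t\cdot\nabla G_t .
\]
Consider the difference quotients
\[
d_F(h)=\frac{F_t(t+h,x)-F_t(t,x)}h,\qquad d_G(h)=\frac{G_t(t+h,y)-G_t(t,y)}h .
\]
Use \eqref{E-sub} with the constant vector $v=-a(D^2F)^{-1}\nabla F_t$, evaluated at $(t,x)$. By continuity of $\nabla F_t$ and $D^2F$, for each $\delta>0$ we get $F_{tt}\geq\Theta/p-\delta$ as distributions near $(t,x)$. The same argument applies to $G$. As $F_t$ and $G_t$ are continuous, it follows that
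\[
\liminf_{h\to0}d_F(h)\geq\Theta/p,\qquad\liminf_{h\to0}d_G(h)\geq\Theta/p' .
\]
On the other hand, \eqref{E-dualtime} and the continuity of $\nabla G_t$ give
\[
F_t(t+h,x)=-G_t\big(t+h,\,y+h\nabla F_t+o(h)\big)=-G_t(t+h,y)+h\Theta+o(h).
\]
Thus $d_F(h)+d_G(h)\to\Theta$, and this forces $d_F(h)\to\Theta/p$. So $F_{tt}$ exists and satisfies \eqref{E-main}. The right side of \eqref{E-main} is continuous, and hence $F\in C^2((0,1)\times\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}: boundary regularity]
Let $f_0,f_1\in\cH_K$ be $C^4$ with bounded third and fourth derivatives. Then $\varphi_0,\varphi_1$ have bounded derivatives of orders one to three. By symmetry it suffices to work near $t=0$. Take $q\leq3$, $0<t\leq1/2$, $|h|\leq1$, and $x$ in a fixed ball. We show that $F_t(t,\cdot)$ is bounded in $C^{1,q/2-1}_{loc}$ independently of $t$.

Let $[\,\cdot\,]_\nu=t^{-1/\nu}\|\cdot\|_\nu$ be the $L^\nu$ norm for the measure $t^{-1}\PP$. The bounds \eqref{E-burk} and \eqref{E-inverse} hold for these norms, and $[\e]_\nu=1$. For $m\geq1$ the Markov property gives
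\[
\E\tau^m=m\,\E\int_0^\tau(\tau-r)^{m-1}dr\leq C_m\E\tau\leq C_mt.
\]
By the Burkholder--Davis--Gundy inequality, $[Z'_\tau]_\nu\leq C_\nu$ for $2\leq\nu<\infty$.

Let $u_0(x)=x+\nabla f_0(x)$, which is the solution of \eqref{E-beltrami} at $t=0$. Then $V(x)=U(t,x)-u_0(x)$ satisfies
\[
V=J\Psi(x,V),\qquad\Psi(x,w)=\varphi_\e(u_0(x)+w)-\varphi_0(u_0(x)).
\]
On $\{\e=0\}$ we have $\Psi(x,0)=0$ for all $x$. Hence $|\Psi(x,0)|\leq C\e$, $|D_w\Psi|\leq k$, and
\[
|D_x\Psi|+|D_x^2\Psi|\leq C(\e+|w|),\qquad|D_xD_w\Psi|+|D_w^2\Psi|\leq C.
\]
Put $\D=V(x+h)-V(x)$. The contraction property gives $[V]_\nu\leq C$ and $[\D]_\nu\leq C|h|$ for $2\leq\nu\leq q$. Since $\min(|\D|,|\D|^2)\leq|\D|^{q/2}$, Taylor's formula gives
\[
\begin{split}
\Psi(x+h,V+\D)={}&\Psi(x,V)+D_x\Psi\,h+A\D\\
&+O\big(|h|^2(\e+|V|)+|h||\D|+|\D|^{q/2}\big).
\end{split}
\]
The error has norm $[\,\cdot\,]_2$ at most $C|h|^{q/2}$. Let $\xi(x)=X-x=PV$ and $\delta\xi=\xi(x+h)-\xi(x)$. Using \eqref{E-inverse}, we conclude that for $2\leq\nu\leq q$
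\begin{equation}\label{E-xi}
[\xi]_\nu\leq C,\qquad[\delta\xi]_\nu\leq C|h|,\qquad[\delta\xi-D\xi\,h]_2\leq C|h|^{q/2},
\end{equation}
where $D\xi=P(I-JA)^{-1}JD_x\Psi$.

The variable $Z'_\tau$ is orthogonal to the constants and to the components of $\xi$. So \eqref{E-time} can be written as
\[
b(1-t)F_t=t^{-1}\E[Z'_\tau R(x,\xi)],
\]
where $R(x,w)=f_\e(x+w)-f_0(x)-\nabla f_0(x)\cdot w$. We have $|R|\leq C(\e+|w|^2)$ and
\[
|D_wR|+|D_xR|+|D^2_xR|\leq C(\e+|w|),\qquad|D_xD_wR|+|D_w^2R|\leq C.
\]
Therefore $R(x+h,\xi+\delta\xi)$ differs from $R(x,\xi)+D_xR\,h+D_wR\,D\xi\,h$ by at most
\[
C\Big((\e+|\xi|)\big(|h|^2+|\delta\xi-D\xi\,h|\big)+|h||\delta\xi|+|\delta\xi|^2\Big).
\]
Multiply by $Z'_\tau$, and use \eqref{E-xi} and H\"older's inequality for $t^{-1}\PP$. The exponents needed for $Z'_\tau$ are $2$, $2q/(q-2)$ and $q/(q-2)$, all of which are finite and at least $2$. We find that $F_t(t,x+h)$ differs by at most $C|h|^{q/2}$ from an affine function of $h$ with bounded coefficients. This is the required bound.

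By \eqref{E-main}, $F_{tt}$ is now locally bounded up to $t=0$. So $F_t$ converges locally uniformly as $t\to0$, and by the H\"older bound so does $\nabla F_t$. By Lemma \ref{L-C2}, $D^2F$ is continuous up to $t=0$. The equation then shows that $F_{tt}$ also extends continuously.
\end{proof}

\section{Discussions}

For quadratic end points the minimizers in \eqref{E-def} are explicit, and both counterexamples come from comparison with them. In the first, regularity is lost at a point which the optimal process does not move. An obstruction at a fixed point was found for K\"ahler geodesics by Lempert and Vivas \cite{LV}.

\begin{proof}[Proof of Theorem \ref{T-nonsmooth}]
Choose $K_1\in(1,K)$ with $\sigma:=s_p(K_1)<s$. Let $c(t)>0$ solve
\[
cc''=2a^2(c')^2,\qquad c(0)=K_1^{-1},\quad c(1)=K_1.
\]
Explicitly, $c^{1-2/p}$ is affine if $p\neq2$, and $\log c$ is affine if $p=2$. Write $x=(x_1,x')$. Then
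\[
F^0(t,x)=\tfrac12\big(c(t)x_1^2+|x'|^2\big)
\]
solves the equation in \eqref{E-main}, so it is given by \eqref{E-def} for its own end points.

Let $\beta=c'/c$, and let $M$ be the positive solution of $dM=-a\beta(T)M\,dZ$, $M_0=1$, stopped at $\tau$. For a smooth function $w$ on $[0,1]$ and a real number $m$, the drift of $w(T)M^m$ is
\begin{equation}\label{E-drift}
\tfrac12M^m\big(w''-2a^2m\beta w'+a^2m(m-1)\beta^2w\big).
\end{equation}
This vanishes for $w=c$ and $m=2$. So $c(T)M^2$ is a positive local martingale. It follows that $M$ is bounded in $L^2$ and that $\E[c(\e)M_\tau^2]\leq c(t)$. Hence $X^0=(x_1M_\tau,x')$ is the minimizer for $F^0(t,x)$.

We claim that $\E M_\tau^\sigma=\infty$ for $0<t<1$. Use the variable $\rho=\log(K_1c)$, which ranges over $[0,2\log K_1]$. Since $\beta'=(2a^2-1)\beta^2$, the bracket in \eqref{E-drift} with $m=\sigma$ equals
\[
\beta^2\big(w_{\rho\rho}-2\gamma w_\rho+a^2\sigma(\sigma-1)w\big),\qquad\gamma=a^2(\sigma-1)+\tfrac12 .
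\]
By the choice of $\sigma$,
\[
a^2\sigma(\sigma-1)-\gamma^2=a^2b^2(\sigma-1)^2-\tfrac14=\omega^2,\qquad\omega=\frac\pi{2\log K_1}.
\]
So for $w=e^{\gamma\rho}\sin\omega\rho$ the process $w(T)M^\sigma$ is a local martingale. It starts at $w(t)>0$ and vanishes at time $\tau$. If $\E M^\sigma_\tau$ were finite, Doob's inequality would make it uniformly integrable, a contradiction. This proves the claim.

Fix $x'=(1,0,\dots,0)$, which is omitted if $n=1$. Choose $\chi\geq0$ on $\R^n$ with $\chi(x_1,x')=0$ for $x_1\leq0$ and $\chi(x_1,x')>0$ for $2\leq x_1\leq4$. For the first assertion of the theorem, let $\chi$ be a smooth compactly supported function of $x_1$ alone. For the second, let it be even, $2$-homogeneous and smooth away from $0$. After multiplying $\chi$ by a small constant, the functions $f_i=F^0(i)+\chi$ lie in $\cH_K$, respectively $\cN_K$. Let $F$ be their $p$-interpolation, and for fixed $t\in(0,1)$ put
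\[
d(x_1)=F(t,x_1,x')-F^0(t,x_1,x')\geq0.
\]
The competitor $X^0$ shows that $d(x_1)=0$ for $x_1\leq0$. If $X$ is the minimizer for $F$, then \eqref{E-strong}, applied to $F^0$, gives
\[
d(x_1)\geq\E\Big[\frac{|X-X^0|^2}{2K}+\chi(X)\Big]\geq c_0\,\PP(2\leq x_1M_\tau\leq4),
\]
with $c_0>0$ independent of $x_1$. Suppose that $F(t)$ is $C^s$ near $(0,x')$. All Taylor coefficients of $d$ at $0$ vanish, so $d(x_1)=O(|x_1|^s)$. Taking $x_1=2^{1-j}$ gives $\PP(2^j\leq M_\tau\leq2^{j+1})=O(2^{-js})$. As $\sigma<s$, this contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-volume}]
Here $a=b=1/\sqrt2$. Write $x=(x_1,x_2,x'')$, and choose $R$ so large that $(1+e^{-R})^n<4/\pi$. Let $F$ be the $2$-interpolation of
\[
f_0=\tfrac12\big(\max(x_1^2,x_2^2)+|x''|^2\big),\qquad f_1=\tfrac12\big(e^{-2R}x_1^2+e^{2R}x_2^2+|x''|^2\big).
\]
Let $v(t)$ be the volume of $\{F(t)\leq1/2\}$ divided by that of the Euclidean unit ball. By homogeneity, $\alpha+\log v$ is constant. Slicing in $x''$ gives $v(0)=4/\pi$, and clearly $v(1)=1$.

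Put
\[
G^0(t,y)=\tfrac12\big(e^{2Rt}y_1^2+e^{-2Rt}y_2^2+|y''|^2\big).
\]
Then $f_0^*=G^0(0)+|y_1y_2|$ and $f_1^*=G^0(1)$. Consider the process
\[
Y_r=\big(y_1e^{-\sqrt2RZ'_r-R^2r},\ y_2e^{\sqrt2RZ'_r-R^2r},\ y''\big).
\]
Its first two components contribute to $G^0(T_r,Y_r)$ constant multiples of the martingales $\exp(\pm\sqrt2R(Z_r-Z'_r)-2R^2r)$. So $G^0(T,Y)$ is a nonnegative martingale. Consequently $Y$, stopped at $\tau$, is bounded in $L^2$, we have $Y_\tau\in y+\cM'$, and $\E\,G^0(\e,Y_\tau)\leq G^0(t,y)$.

The product of the first two components of $Y_\tau$ is $y_1y_2e^{-2R^2\tau}$. The positive martingale $\exp(-2RT_r-2R^2r)$ shows that
\[
\E\big[e^{-2R^2\tau}1_{\{\e=0\}}\big]\leq e^{-2Rt}.
\]
Use $Y_\tau$ as a competitor for $G=F^*$ in \eqref{E-def}. Since $|y_1y_2|\leq G^0(t,y)$, we obtain
\[
F^*(t,y)\leq G^0(t,y)+e^{-2Rt}|y_1y_2|\leq(1+e^{-2Rt})\,G^0(t,y).
\]
The Hessian of $G^0(t)$ has determinant one. Taking Legendre transforms therefore gives $v(t)\leq(1+e^{-2Rt})^{n/2}$, and so
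\begin{equation}\label{E-fail}
v(1/2)^2\leq(1+e^{-R})^n<4/\pi=v(0)\,v(1).
\end{equation}

Now approximate $f_0$ by a function $\tilde f_0$ in some $\cN_K$, smooth away from $0$, with $f_0\leq\tilde f_0\leq(1+\delta)f_0$. By \eqref{E-def}, the new interpolation lies between $F$ and $(1+\delta)F$. So $v(1/2)^2<v(0)v(1)$ persists for small $\delta$. Formula \eqref{E-def} commutes with linear changes of variable. One such change, of determinant one, turns $f_1$ into $|x|^2/2$ and $\tilde f_0$ into a function $f$. By Remark \ref{R-dual}, the $2$-interpolation of $f$ and $|x|^2/2$ is the first half of the $2$-interpolation of $f$ and $f^*$. Along the latter we thus have $2\alpha(1/4)>\alpha(0)+\alpha(1/2)$.
\end{proof}

\begin{rmk}\label{R-milman}
For a $C^2$ family of norms solving \eqref{E-main} with $p=2$, put $z=F_t/(2F)$. Differentiating \eqref{E-alpha} and using polar coordinates gives
\[
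\alpha''=\frac n2\Big(\int|\nabla z|^2\,dm-2n\operatorname{Var}_m z\Big).
\]
Here $m$ is the normalized cone measure on the unit sphere of the norm at time $t$, and the metric on that sphere is induced by $D^2F$. E. Milman \cite{Milman} proved that the first nonzero even eigenvalue of this Dirichlet form is less than $2n$ unless the unit ball is an ellipsoid. Starting from a real analytic non-Euclidean norm and a suitable real analytic even $z$, the Cauchy--Kovalevskaya theorem then gives a solution for short time with $\alpha''<0$. So the conjecture also fails among $C^\infty$ families. This argument does not show that such a $z$ occurs between a norm and its dual, which is what Theorem \ref{T-volume} establishes.
\end{rmk}

Two questions remain open.

\begin{prob}
What is the exact regularity threshold for smooth end points in $\cH_K$ with bounded higher derivatives? It lies between $2K/(K-1)$ and $s_p(K)$. Along the $2$-interpolation from a norm to a Euclidean norm, is the product of the volumes of the unit ball and of its polar nondecreasing?
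\end{prob}

Theorem \ref{T-volume} does not exclude a positive answer to the second question, which would still imply the Blaschke--Santal\'o inequality for symmetric bodies.

\end{document}
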